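# A short proof of the Kassel–Kobayashi theorem on stable discrete spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassel and Kobayashi proved that sharp quotients of a reductive symmetric space satisfying the rank condition have infinite discrete spectrum. An explicit infinite part of it is universal for standard quotients and stable under deformation. We deduce all three assertions from one uniform theorem, proved by compactness. We use no hyperfunctions, no classification of discrete series and no asymptotic expansions. The eigenfunctions are constructed, and the deformation estimate is proved, in the text. Beyond standard Lie theory, the only input is the Kazhdan–Margulis theorem.

## 1. Introduction

### Setting

As in [KK, §3.1], let $G$ be a connected real reductive linear group, $\sigma$ an involution, $H$ an open subgroup of $G^\sigma$, $X=G/H$ and $x_0=eH$. Let $\theta$ be a Cartan involution commuting with $\sigma$, and write $\mathfrak g=\mathfrak k+\mathfrak p=\mathfrak h+\mathfrak q$ as usual. Put
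$$K=G^\theta,\qquad M=K\cap H,\qquad \mathfrak t=\mathfrak k\cap\mathfrak q,\qquad \mathfrak s=\mathfrak p\cap\mathfrak q .$$
Throughout we assume the **rank condition** $\operatorname{rank}G/H=\operatorname{rank}K/M$. Thus some $\mathfrak j\subset\sqrt{-1}\,\mathfrak t$ is maximal abelian in $\mathfrak p^d=\sqrt{-1}\,\mathfrak t+\mathfrak s$. In particular $\mathfrak s\subset[\mathfrak g,\mathfrak g]$.

The characters $\chi_\lambda$ of the algebra $\mathbb D(X)$ of invariant differential operators are indexed by $\lambda\in\mathfrak j_{\mathbb C}^*$ modulo the Weyl group. A *$\lambda$-eigenfunction* is a distributional solution of $Df=\chi_\lambda(D)f$ for all $D\in\mathbb D(X)$. For a discrete subgroup $\Gamma$ acting properly on $X$, let $\operatorname{Spec}_d(X_\Gamma)$ be the set of $\lambda$ with a nonzero $\lambda$-eigenfunction in $L^2(\Gamma\backslash X)$. We allow non-free actions.

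Choose any positive system of roots of $\mathfrak j$ in $\mathfrak g_{\mathbb C}$, with simple roots $\alpha_i$ and open chamber $\mathfrak j_+^*$. Let $\rho$ and $\rho_c$ be the half sums, with multiplicities, of the positive roots in $\mathfrak g_{\mathbb C}$ and $\mathfrak k_{\mathbb C}$. Put $d(\lambda)=\min_i(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$.

Let $Z$ be the finite centre of $[G,G]$. For a subgroup $J\subset Z$, let $\Lambda^J\subset\mathfrak j^*$ be the lattice generated by the highest weights of the irreducible representations of $K/J$ having a nonzero $M$-fixed vector. Put
$$I(J,R)=\{\lambda\in\mathfrak j_+^*\cap(2\rho_c-\rho+\Lambda^J):\ d(\lambda)>R\}.$$
This set is infinite if $\dim X>0$.

Let $\mu:G\to\overline{\mathfrak a_+}$ be the Cartan projection, and put
$$|g|=\|\mu(g)\|,\qquad \Delta(g)=\operatorname{dist}(\mu(g),\mu(H)).$$
A subgroup is *$(c,C)$-sharp*, where $0<c\le1$ and $C\ge0$, if its elements satisfy $\Delta(\gamma)\ge c|\gamma|-C$.

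For a reductive subgroup $L$, let $L_c$ be its largest compact normal subgroup. "Compact centre" refers to the identity component of $L$. After conjugation we always assume $L=(L\cap K)\exp(\mathfrak l\cap\mathfrak p)$.

**Theorem 1** ([KK, Theorems 3.8 and 3.11]). *Assume that $H$ contains no simple factor of $G$.*

1. *If $\Gamma$ is discrete and sharp and $\Gamma\cap G_c\subset Z$, then $I(\Gamma\cap Z,R)\subset\operatorname{Spec}_d(X_\Gamma)$ for some $R$.*
2. *Let $L$ be a reductive subgroup with compact centre acting properly on $X$. Then one $R$ works for all discrete $\Gamma\subset L$ with $\Gamma\cap L_c\subset Z$.*
3. *Let $L$ be a reductive subgroup of real rank one acting properly on $X$, and let $\Gamma\subset L$ be convex cocompact with $\Gamma\cap G_c\subset Z$. There is $R$ such that, for all $\varphi\in\operatorname{Hom}(\Gamma,G)$ near the inclusion, $\varphi(\Gamma)$ is discrete, acts properly (and freely if $\Gamma$ does), and*
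$$I(\Gamma\cap Z,R)\subset\operatorname{Spec}_d(X_{\varphi(\Gamma)}).$$
*If the hypotheses of (2) also hold, the same $R$, independent of $\Gamma$, can be used in (2) and (3).*

Section 7 deduces the qualitative versions [KK, Theorems 1.5, 1.7, 1.8], which have no hypotheses on simple or compact factors.

### Previous work

The only proof of Theorem 1 that I know is the original one, in Chapters 4–8 of [KK]. It has three parts.

- Convergence of Poincaré series comes from orbit counting, the Matsuki–Oshima description of the discrete series [MO], and Oshima's asymptotic estimates [O]. The last two rest on hyperfunction boundary values.
- Nonvanishing comes from an estimate for Flensted-Jensen's functions [FJ] and two separate constructions of a base point, one for sharp groups and one for standard groups.
- Stability uses the main estimate of Kassel's paper [K2], proved there through transverse products of proximal elements.

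Later work gives finer information in special cases. Kannaka [Kan] proved that multiplicities are unbounded for $\mathrm{AdS}^3$. Kassel–Kobayashi [KK2] and Mehdi–Olbrich [MeO] obtained spectral decompositions and infinite multiplicities for certain standard quotients. These results do not give Theorem 1.

### What is new

Define the closed set
$$E=\bigcap_{g\in G}gKHg^{-1}\ \supset Z .$$
For an open set $O\supset E$, let $\mathcal G(c,C,O)$ be the family of $(c,C)$-sharp subgroups $\Gamma$ with $\Gamma\cap O\subset Z$. These groups are discrete.

**Theorem 2.** *There is $R=R(c,C,O)$ such that $I(\Gamma\cap Z,R)\subset\operatorname{Spec}_d(X_\Gamma)$ for every $\Gamma\in\mathcal G(c,C,O)$.*

There are three simplifications.

- One elementary bound gives both convergence and nonvanishing. The work of Matsuki and Oshima drops out of the proof of Theorem 1.
- One compactness argument replaces both base point constructions, including the separate treatment of torsion. Each part of Theorem 1 then amounts to a choice of $c$, $C$ and $O$.
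- Kassel's estimate reduces to a statement about products of small perturbations of a single Hermitian matrix, which an invariant cone settles.

The functions in Section 3, with the change of variables and the cosh identity used there, are Flensted-Jensen's. From [KK] I keep the plan of making the central terms of a Poincaré series dominate, the bound on $\xi$, the Dirichlet domain, the use of Kazhdan–Margulis, and the passage to a quotient in Section 7. No lemma of [FJ] or [KK] is assumed.

## 2. Preliminaries

Norms come from an invariant form $B$ on $\mathfrak g$, preserved by $\sigma$ and $\theta$, positive on $\mathfrak p$ and negative on $\mathfrak k$. Let $o=eK\in G/K$, so that $|g|=\operatorname{dist}(o,go)$. We use the standard inequality (see [K1, Lemma 2.3])
$$\|\mu(g_1gg_2)-\mu(g)\|\le|g_1|+|g_2|.\tag{1}$$

By Mostow's decomposition, $(k,Y)\mapsto k\exp(Y)x_0$ is an analytic diffeomorphism $K\times_M\mathfrak s\to X$. Put $|k\exp(Y)x_0|=\|Y\|$. Then $|x|^2$ is analytic and proper, and $|gx_0|=0$ exactly when $g\in KH$.

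The orbit $S=Ho=\exp(\mathfrak p\cap\mathfrak h)o$ is totally geodesic, with normal space $\mathfrak s$ at $o$. Hence
$$|gx_0|=\operatorname{dist}(o,gS)=\min_{h\in H}|gh|,\qquad \big||gx|-|x|\big|\le|g|.$$

We use sharpness through the identity
$$\Delta(g)=\min_{x\in X}\big(|x|+|gx|\big).\tag{2}$$
To prove it, write $x=g_1x_0$ and $gx=g_2x_0$ with $|g_1|=|x|$ and $|g_2|=|gx|$. Then $g_2^{-1}gg_1\in H$, so (1) gives $\Delta(g)\le|x|+|gx|$. Conversely, write $g=ke^{\mu(g)}k'$ and let $Y\in\mu(H)$ be nearest to $\mu(g)$. The element $e^Y$ fixes a point $k''x_0$ with $k''\in K$. Then $x=k'^{-1}k''x_0$ has $|x|=0$ and $|gx|\le\|\mu(g)-Y\|$. This proves (2). In particular, discrete sharp groups act properly.

Since $G/K$ has at most exponential volume growth, we can fix $s>0$ with $\int_Ge^{-s|g|}dg<\infty$. Integration along the fibres of $G\to X$ gives
$$\int_Xe^{-s|x|}dx\cdot\int_He^{-s|h|}dh\le\int_Ge^{-s|g|}dg .$$
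So $e^{-s|x|}$ is integrable on $X$.

## 3. Peak eigenfunctions

**Proposition 3.** *Given $r,t>0$, there is $R$ such that for every subgroup $J\subset Z$ and every $\lambda\in I(J,R)$, some analytic $\lambda$-eigenfunction $\psi$ on $X$ satisfies*
$$\psi=1\ \text{ on }Jx_0,\qquad |\psi|\le1,\qquad |\psi(x)|\le e^{-t|x|}\ \text{ for }|x|\ge r .$$

*Proof.* Put
$$\mathfrak k^d=\mathfrak m+\sqrt{-1}(\mathfrak p\cap\mathfrak h),\qquad \mathfrak g^d=\mathfrak k^d+\mathfrak p^d,\qquad \mathfrak h^d=\mathfrak m+\sqrt{-1}\,\mathfrak t .$$
Let $K^d,G^d,H^d$ be the corresponding connected groups of complex matrices. Then $X^d=G^d/K^d$ is a Riemannian symmetric space, and $H^d$ is a real form of $K_{\mathbb C}$.

Write the Iwasawa decomposition of $G^d$ as $g\in\kappa(g)e^{\zeta(g)}N$, with $\kappa(g)\in K^d$ and $\zeta(g)\in\mathfrak j$. Since $\mathfrak j\subset\mathfrak h^d$, it restricts to the Iwasawa decomposition $H^d=M_0e^{\mathfrak j}(N\cap H^d)$. By the definition of $\chi_\lambda$,
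$$e_\lambda(g)=e^{-\langle\lambda+\rho,\zeta(g^{-1})\rangle}$$
is a $\lambda$-eigenfunction on $X^d$.

**Step 1: decay along $\mathfrak s$.** We may assume $\mathfrak s\ne0$ in this step. Give $\mathfrak g^d$ and its exterior algebra the inner product defined by $-B(\cdot,\sigma\cdot)$. Let $\mathfrak u\subset\mathfrak n$ be the nilradical of a standard parabolic subalgebra, $\omega$ the sum of its roots, and $v$ a unit vector in $\bigwedge^{\rm top}\mathfrak u$. Then $\|gv\|=e^{\langle\omega,\zeta(g)\rangle}$.

An element $Y\in\mathfrak s$ acts symmetrically. Decompose $v=\sum v_j$ into its eigenvectors, with distinct eigenvalues $y_j$. The isometry $\theta$ fixes $\mathfrak j$ pointwise, so $\theta v=\pm v$, whereas $\theta Y=-Y$. Therefore $\|e^Yv\|=\|e^{-Y}v\|$, and
$$e^{2\langle\omega,\zeta(e^{-Y})\rangle}=\sum_j\|v_j\|^2\cosh(2y_j)\ge1.\tag{3}$$
For maximal parabolics, the $\omega$ are positive multiples of the fundamental weights. Also $\zeta(e^{-Y})\in[\mathfrak g^d,\mathfrak g^d]$. So every dominant linear form is nonnegative on $\zeta(e^{-Y})$.

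Now take $\mathfrak u=\mathfrak n$, so that $\omega=2\rho$, and put $b(Y)=\langle\rho,\zeta(e^{-Y})\rangle$. If $b(Y)=0$, then $Yv=0$ by (3), so $Y$ normalizes $\mathfrak n$. This normalizer meets $\mathfrak p^d$ in $\mathfrak j$, so $Y\in\mathfrak j\cap\mathfrak s=0$. By (3), $b$ is also convex on each line through $0$, and $b(0)=0$. Minimizing over the sphere of radius $r$ gives $q>0$ with $b(Y)\ge q\|Y\|$ for $\|Y\|\ge r$.

With $m_\rho=\max_i(\rho,\alpha_i)/(\alpha_i,\alpha_i)$, the form $\lambda+\rho-d(\lambda)\rho/m_\rho$ is dominant. Hence $e_\lambda(e^Y)\le e^{-d(\lambda)b(Y)/m_\rho}$. For $d(\lambda)\ge tm_\rho/q$ and $Y\in\mathfrak s$, we get
$$0<e_\lambda(e^Y)\le1,\qquad e_\lambda(e^Y)\le e^{-t\|Y\|}\ \text{ if }\|Y\|\ge r.\tag{4}$$

**Step 2: a bounded function on $K$.** Put $\nu=\lambda+\rho-2\rho_c\in\Lambda^J$. It is dominant for $K$ once $d(\lambda)$ exceeds a constant. The Cartan–Helgason theorem says that the dominant elements of $\Lambda^{\{e\}}$ are exactly the highest weights of the irreducible representations with a nonzero $M$-fixed vector ([H, Ch. V, §4]; see [T] for general compact symmetric pairs).

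Let $(\pi,V_\nu)$ be this unitary representation, extended holomorphically to $K_{\mathbb C}$. The group $J$ acts through the highest weight, hence trivially. Let $v$ be a unit highest weight vector and $w\ne0$ an $M$-fixed vector, and put $\xi(k)=\langle\pi(k)v,w\rangle$. On $H^d$ we have $\xi(h)=e^{\langle\nu,\zeta(h)\rangle}\langle v,w\rangle$. So $\langle v,w\rangle\ne0$ by irreducibility, and we normalize it to be $1$. For $h\in H^d$,
$$\xi(h)^2=\|\pi(h)v\|^2=\langle\pi(\sigma(h)^{-1}h)v,v\rangle .$$
The outer terms are holomorphic in $h$, so they agree on $K_{\mathbb C}$. Hence $|\xi|\le1$ on $K$.

**Step 3: the eigenfunction.** Using Haar probability measure, define
$$\psi(ke^Yx_0)=\int_M\xi(km)\,e_\lambda\big(e^{\operatorname{Ad}(m^{-1})Y}\big)\,dm\qquad(k\in K,\ Y\in\mathfrak s).\tag{5}$$
This is a well-defined analytic function on $K\times_M\mathfrak s=X$. It equals $1$ on $Jx_0$, and Steps 1 and 2 give the bounds. Since $X$ is connected, it remains to check the differential equations near $x_0$.

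The function $F(g)=\int_{M_0}e_\lambda(m^{-1}g)\,dm$ is a $\lambda$-eigenfunction on $X^d$. For $h\in H^d$, the standard Jacobian formula [H, Ch. I, Lemma 5.19] reads
$$\int_{M_0}f(\kappa(h^{-1}m))\,dm=\int_{M_0}f(u)\,e^{-2\langle\rho_c,\zeta(hu)\rangle}du .$$
If $u=\kappa(h^{-1}m)$, then $\zeta(e^{-Y}h^{-1}m)=\zeta(e^{-Y}u)-\zeta(hu)$. Consequently
$$F(he^Y)=\int_{M_0}\xi(hu)\,e_\lambda\big(e^{\operatorname{Ad}(u^{-1})Y}\big)\,du.\tag{6}$$

Use $(T,Y)\mapsto e^Te^Y$, for small $(T,Y)\in\mathfrak t_{\mathbb C}\times\mathfrak s_{\mathbb C}$, as a chart on the common local complexification of $X$ and $X^d$. In it, $X$ is $\mathfrak t\times\mathfrak s$ and $X^d$ is $\sqrt{-1}\,\mathfrak t\times\mathfrak s$. Each $D\in\mathbb D(X)$ comes from $U(\mathfrak g_{\mathbb C})^H$, and so acts on both through one holomorphic operator.

With $h=e^T$, the right side of (6) extends holomorphically near $(0,0)$. It satisfies the equations on the real form $X^d$, hence also on $X$. Finally, $\xi$ is left $M$-invariant. So near $x_0$, (5) is the average of the left translates of this solution by representatives of $M/M_0$, and is again a solution. ∎

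## 4. Proof of Theorem 2

Let $\Gamma\in\mathcal G(c,C,O)$, $J=\Gamma\cap Z$ and $\Omega=\{g\in G:|g|\le1\}$. All constants below are independent of $\Gamma$.

**Packing.** Choose a compact neighbourhood $U\subset\Omega$ of $e$ with $UU^{-1}\subset O$ and $UU^{-1}\cap Z=\{e\}$. The sets $\gamma U$ are disjoint, so
$$\sum_{\gamma\in\Gamma}e^{-s|\gamma|}\le A:=\frac{e^s}{\operatorname{vol}U}\int_Ge^{-s|g|}dg.\tag{7}$$

**The base point.** For $g\in\Omega$, sharpness and (2) give
$$|g^{-1}\gamma gx_0|\ge c|\gamma|-C-2.\tag{8}$$
For $\gamma\notin J$ this is at least $1$, unless $\gamma$ lies in the compact set
$$Q=\{\gamma\in G\setminus O:\ |\gamma|\le(C+3)/c\}.$$
By (7), $\Gamma\cap Q$ has at most $n$ elements, for a constant $n\ge 1$. Consider the continuous function
$$(\gamma_1,\dots,\gamma_n)\longmapsto\max_{g\in\Omega}\ \min_i\ |g^{-1}\gamma_igx_0|\qquad\text{on }Q^n .$$
It is positive. Indeed $\gamma_i\notin E$, so each analytic function $g\mapsto|g^{-1}\gamma_igx_0|^2$ is not identically zero. As $G$ is connected, their product cannot vanish throughout $\Omega$.

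By compactness the function has a positive lower bound $r\le1$. So there is $g\in\Omega$, depending on $\Gamma$, with
$$|g^{-1}\gamma gx_0|\ge r\qquad\text{for all }\gamma\in\Gamma\setminus J.\tag{9}$$

Fix $t\ge s+2s/c$ so large that
$$A\,e^{s(C+2)/c}\,e^{-(t-s/c)r}<1.\tag{10}$$
Take $R$ from Proposition 3. For $\lambda\in I(J,R)$ and the corresponding $\psi$, put
$$\Theta_g(x)=\sum_{\gamma\in\Gamma}\psi(g^{-1}\gamma x).$$

**Convergence.** Each term is at most $e^{2t}e^{-t|\gamma x|}$ in absolute value, and $|\gamma x|\ge c|\gamma|-C-|x|$ by (2). By (7) the series converges locally uniformly. Its sum is therefore a continuous $\Gamma$-invariant $\lambda$-eigenfunction.

The closed set $\mathcal D=\{x:|x|\le|\gamma x|\text{ for all }\gamma\in\Gamma\}$ meets every orbit. On it we have both $|\gamma x|\ge|x|$ and $2|\gamma x|\ge c|\gamma|-C$. Hence $t|\gamma x|\ge s|x|+s|\gamma|-sC/c$, and
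$$|\Theta_g(x)|\le A\,e^{2t+sC/c}\,e^{-s|x|}\qquad(x\in\mathcal D).$$
Thus $\Theta_g$ is bounded and integrable on $\Gamma\backslash X$, so it lies in $L^2$.

**Nonvanishing.** At $x=gx_0$, each term with $\gamma\in J$ equals $1$. For the other terms, (8) and (9) give
$$t|g^{-1}\gamma gx_0|\ge(t-s/c)r+s|\gamma|-s(C+2)/c .$$
By (7) and (10), their absolute values sum to less than $1$. So $\Theta_g(gx_0)\ne0$. ∎

## 5. Proof of Theorem 1(1) and (2)

**Lemma 4.** *Suppose that $H$ contains no simple factor of $G$. Then $E$ centralizes every noncompact simple factor. If a closed subgroup $L$ acts properly on $X$, then $L\cap E\subset G_c$.*

*Proof.* The condition $g^{-1}\gamma g\in KH$ means $go\in\gamma gS$. Replacing $g$ by $gh$ with $h\in H$, we see that $\gamma\in E$ if and only if $gS\subset\gamma gS$ for all $g$. These are complete connected totally geodesic submanifolds of the same dimension, so inclusion means equality. Thus $E$ is the kernel of the action of $G$ on the set of translates of $S$. It is a closed normal subgroup.

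If $E$ contained a noncompact simple factor $G_i$, then $G_io\subset S$, so $\mathfrak p\cap\mathfrak g_i\subset\mathfrak h$. This is excluded, because $\mathfrak p\cap\mathfrak g_i$ generates $\mathfrak g_i$. Hence $E\cap G_i$ is discrete, and its connected subgroup $[E,G_i]$ is trivial.

Since $Ex_0\subset Kx_0$, properness makes $L\cap E$ compact, so it fixes a point of $G/K$. It commutes with the centre and the noncompact simple factors, which together act transitively on $G/K$. It therefore acts trivially on $G/K$, that is, it lies in $G_c$. ∎

**Proof of (1).** By Lemma 4, the open set $O=G\setminus(\Gamma\setminus Z)$ contains $E$. Apply Theorem 2. ∎

Every reductive $L$ acting properly is $(c,0)$-sharp for some $c$. Indeed $\mu(L)$ and $\mu(H)$ are closed cones. They meet only at $0$, since otherwise some $\exp(\mathbb RY)$ with $0\ne Y\in\mathfrak l\cap\mathfrak p$ would fix a point of $X$.

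**Proof of (2).** The Kazhdan–Margulis theorem [R, Theorem 11.8] states that a connected semisimple Lie group without compact factors has an open identity neighbourhood $W$ such that every discrete subgroup has a conjugate meeting $W$ only in $e$.

Apply it to the identity component of $L/L_c$, and let $\widetilde W\subset L$ be the preimage of $W$. By Lemma 4, $L\cap E\subset L\cap G_c\subset L_c\subset\widetilde W$. So the open set
$$O=G\setminus(L\setminus\widetilde W)$$
contains $E$. Each $\Gamma$ in (2) has discrete image in $L/L_c$. After conjugation in $L$, it satisfies $\Gamma\cap O=\Gamma\cap L_c\subset Z$, so it belongs to $\mathcal G(c,0,O)$. Conjugation changes neither $\Gamma\cap Z$ nor the spectrum. Apply Theorem 2. ∎

## 6. Proof of Theorem 1(3)

Let $L$ have real rank one, and let $\Gamma\subset L$ be convex cocompact. This means that $\Gamma$ is discrete and acts cocompactly on a nonempty closed convex set $\mathcal C\subset Lo$.

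The next lemma is the real case of [K2, Theorem 1.4]. The idea of cutting $\gamma$ into bounded pieces is used there and credited to Guichard. The cone argument is the usual one from hyperbolic dynamics.

**Lemma 5.** *There is $C_1$ such that, for each $\varepsilon>0$, all $\varphi$ sufficiently near the inclusion satisfy*
$$\|\mu(\varphi(\gamma))-\mu(\gamma)\|\le\varepsilon|\gamma|+C_1\qquad\text{for all }\gamma\in\Gamma .$$

*Proof.* First fix $a\in\exp\mathfrak p$. We claim that for all $n$, and all $a_1,\dots,a_n$ in a small neighbourhood of $a$ independent of $n$,
$$\|\mu(a_1\cdots a_n)-\mu(a^n)\|\le\varepsilon n.\tag{11}$$
In suitable linear coordinates, $\mu(g)$ is given by finitely many functions $\log\|\tau(g)\|$. Here $\tau$ runs over irreducible representations whose highest restricted weights form a basis of $\mathfrak a^*$, with $K$ acting unitarily and $\mathfrak p$ by Hermitian operators.

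Fix such a $\tau$. Let $\alpha$ be the top eigenvalue of $\tau(a)$, and let $\beta\in[0,\alpha)$ bound the others. Write $v=v_++v_-$ according to the top eigenspace and its orthogonal complement. Suppose $\|\tau(a_i)-\tau(a)\|\le\eta<(\alpha-\beta)/4$. If $\|v_-\|\le\|v_+\|$, then
$$\|(\tau(a_i)v)_+\|\ge(\alpha-2\eta)\|v_+\|,\qquad\|(\tau(a_i)v)_-\|\le(\beta+2\eta)\|v_+\| .$$
So the cone $\|v_-\|\le\|v_+\|$ is preserved, and
$$(\alpha-2\eta)^n\le\|\tau(a_1\cdots a_n)\|\le(\alpha+\eta)^n .$$
As $\|\tau(a^n)\|=\alpha^n$, taking $\eta$ small proves (11).

Now fix a unit vector $Y_0\in\mathfrak l\cap\mathfrak p$. Since $L$ has rank one, each $\gamma\in\Gamma$ equals $ke^{|\gamma|Y}k'$ with $k,k'\in K$ and $Y=\pm Y_0$. Put $a=e^Y$ and $n=\lfloor|\gamma|\rfloor$. Continuity handles the finitely many $\gamma$ with $n=0$, so let $n\ge1$.

The distance to $\mathcal C$ is convex and $\Gamma$-invariant. Hence all segments $[o,\gamma o]$ stay within a fixed distance $\ell\ge1$ of $\Gamma o$. We can therefore choose
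$$\delta_i=ka^ib_i\in\Gamma\quad(0\le i\le n),\qquad|b_i|\le \ell,\quad\delta_0=e,\quad\delta_n=\gamma .$$
The elements $\gamma_i=\delta_{i-1}^{-1}\delta_i=b_{i-1}^{-1}ab_i$ lie in a fixed finite subset of $\Gamma$, and the $b_i$ lie in a fixed compact set. So $a_i=b_{i-1}\varphi(\gamma_i)b_i^{-1}$ tends to $a$ as $\varphi$ tends to the inclusion, uniformly in $\gamma$ and $i$. Finally,
$$\gamma=b_0^{-1}a^nb_n,\qquad\varphi(\gamma)=b_0^{-1}a_1\cdots a_nb_n .$$
Apply (11) to the two possible values of $a$, and then (1). This gives the lemma with $C_1=4\ell$. ∎

**Proof of (3).** By Section 5, $\Gamma\in\mathcal G(c,C,O)$ for some $c,C,O$. Put $J=\Gamma\cap Z$. Choose an open set $O'\supset E$, depending only on $O$, whose closure lies in $O\cap\{g:|gx_0|<1\}$. We claim that every $\varphi$ near the inclusion is injective and satisfies
$$\varphi(\Gamma)\in\mathcal G(c/2,C+1,O'),\qquad\varphi(\Gamma)\cap Z=J.\tag{12}$$

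Lemma 5 with $\varepsilon=c/4$ gives
$$\Delta(\varphi(\gamma))-\tfrac c2|\varphi(\gamma)|\ge\tfrac c8|\gamma|-C-2C_1 .$$
The right side is at least $1$ outside a finite subset of $\Gamma$ independent of $\varphi$. Outside this subset the required sharpness inequality holds. Also $|\varphi(\gamma)x_0|\ge1$ by (2), so $\varphi(\gamma)\notin O'$.

For the finitely many remaining $\gamma$, continuity gives the sharpness inequality, and gives $\varphi(\gamma)\notin O'$ when $\gamma\notin J$. If $\gamma\in J$, then $\gamma^{-1}\varphi(\gamma)$ is close to $e$ and has order dividing $|Z|$, so it equals $e$. Since $Z\subset O'$, the claim follows.

Theorem 2 now gives the spectral assertion with $R=R(c/2,C+1,O')$. Under the hypotheses of (2), conjugate $\Gamma$ into the family $\mathcal G(c,0,O)$ used there. Then $R(c/2,1,O')$ depends only on $L$ and serves in both (2) and (3).

It remains to check freeness. Point stabilizers in $\varphi(\Gamma)$ are finite. The torsion elements of $\Gamma$ fall into finitely many conjugacy classes, since each fixes a point of $\mathcal C$. Homomorphisms from a finite group to $G$ are locally rigid. So for $\varphi$ near the inclusion, $\varphi(\gamma)$ is conjugate to $\gamma$ for every torsion element $\gamma$. Hence $\varphi(\Gamma)$ acts freely if $\Gamma$ does. ∎

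This completes the proof of Theorem 1.

## 7. The qualitative statements

Theorems 1.5, 1.7 and 1.8 of [KK] state the rank condition in the form $\operatorname{Spec}_d(X)\ne\emptyset$. The two conditions are equivalent by [FJ, MO]; this only translates the hypothesis.

**Corollary 6.** *Assume only the rank condition and $\dim X>0$. Let $L$ be a reductive subgroup acting properly on $X$.*

- *(a) $\operatorname{Spec}_d(X_\Gamma)$ is infinite for every discrete sharp $\Gamma$, in particular for every discrete $\Gamma\subset L$.*
- *(b) If $L$ is semisimple, one infinite subset of $\operatorname{Spec}_d(X)$ lies in $\operatorname{Spec}_d(X_\Gamma)$ for all torsion-free discrete $\Gamma\subset L$. If $L$ is simple, torsion may be allowed.*
- *(c) If $L$ has real rank one and $\Gamma\subset L$ is convex cocompact, one infinite set lies in $\operatorname{Spec}_d(X_{\varphi(\Gamma)})$ for all $\varphi$ near the inclusion.*

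*Proof.* Suppose first that $X$ is noncompact. Let $\mathfrak g_1$ be the sum of the noncompact simple ideals not contained in $\mathfrak h$. It is stable under $\sigma$ and $\theta$, and it contains $\mathfrak s\neq0$. Denote images in $\bar G=\operatorname{Ad}(G)|_{\mathfrak g_1}$ by bars. Then $\bar X=\bar G/\bar H$ satisfies the hypotheses of Theorem 1, and its groups $Z$, $G_c$ and $E$ are trivial.

Since $|\bar x|=|x|$, the map $X\to\bar X$ is proper. So closed subgroups acting properly project, with compact kernel, to closed subgroups acting properly. Sharpness is preserved, by (2) and $|\bar g|\le|g|$. Square-integrable eigenfunctions on $\bar\Gamma\backslash\bar X$ pull back to such functions on $\Gamma\backslash X$, and distinct characters stay distinct.

Now (a) and the torsion-free case of (b) follow from Theorem 1(1) and (2). If $L$ is simple and noncompact, then $(\bar L)_c$ is finite. Deleting its nontrivial elements from $O$ in the proof of (2) covers all discrete $\Gamma\subset L$. For (c), when $\varphi$ is near the inclusion, $\bar\varphi$ kills the finite kernel of $\Gamma\to\bar\Gamma$. So Theorem 1(3) applies to $\bar\Gamma$.

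Two degenerate cases remain: $X$ compact, and $L$ compact simple in (b). In both, $\Gamma$ is finite, and we may assume $\Gamma,L\subset K$. Letting $w$ vary in (5) identifies the $K$-span of $\psi$ with $V_\nu^*$. So it suffices to find $\Gamma$-fixed vectors in $V_\nu$.

Fix $0\ne\nu_0\in\Lambda^{\{e\}}\cap\mathfrak j_+^*$ and put $n=\dim V_{\nu_0}$. Under the Cartan product, $\bigoplus_jV_{j\nu_0}$ is an integral domain. Let $\Gamma'\subset\Gamma$ be an abelian subgroup of index $p$ acting on $V_{\nu_0}$ with determinant $1$. The product of a $\Gamma'$-eigenbasis is $\Gamma'$-fixed, and the product of its $p$ translates is a nonzero $\Gamma$-fixed vector in $V_{pn\nu_0}$.

For a single $\Gamma$, take $\Gamma'=\{e\}$. For $L$ compact simple, Jordan's theorem gives $\Gamma'\subset L_0$ with $p$ bounded in terms of $L$. Taking powers, we conclude that $\lambda=j\nu_0+2\rho_c-\rho$ lies in the spectrum for all large multiples $j$ of a fixed integer. ∎

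The paper [KK] also proves convergence and regularity of the Poincaré series of *every* $K$-finite $L^2$-eigenfunction with sufficiently regular parameter, and computes explicit constants in examples. Those supplementary results are not needed for Theorem 1 and are not reproved here.
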